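# A one-congruence proof of the meander nondegeneracy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khovanov and Laugwitz determine when crossingless matchings form a basis of the Temperley–Lieb state space by citing the meander determinant formula. We prove both directions of this criterion, over any field, from one congruence that is a restatement of the Chebyshev recurrence. The proof is under a page long. It uses no determinant, projector, orthogonal basis or representation. The same argument gives an exact criterion when regions are labelled by any commutative Frobenius algebra, semisimple or not.

## 1. The theorem and earlier proofs

Let $K$ be a field and $d\in K$. Let $V_n$ be the vector space whose basis is the set of crossingless matchings of the points $1,\dots,2n$ on a line, drawn below the line. In particular $V_0=K$. Gluing a matching $a$ to the mirror image of a matching $b$ produces some number $\ell(a,b)$ of loops. Put
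$$\langle a,b\rangle=d^{\ell(a,b)}.$$
The matrix $G_n$ of this symmetric form is the *meander matrix*. Let $R_n\subseteq V_n$ be the radical of the form. Define the Chebyshev polynomials in $d$ by $U_0=1$, $U_1=d$ and $U_{m+1}=dU_m-U_{m-1}$.

**Theorem 1.** *Over any field, $R_n=0$ if and only if $U_1U_2\cdots U_n\neq0$.*

For algebraically closed fields of characteristic zero, this is [KL, Theorem 21], the one result that paper designates a theorem. Section 3 gives the translation into its language.

### Earlier proofs

The criterion is classical. Nondegeneracy goes back to Jones [J] and Wenzl [W]; see [GHJ, Proposition 2.8.5] for arbitrary fields. Ko and Smolinsky [KS] located the zeros of $\det G_n$. The closed formula for this determinant, on which [KL] relies, is proved in [DGG] and again in [DF]. Argunov [A] has recently refined it to a Smith form.

The simplest proofs I know are of three kinds.

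1. **Projectors.** One constructs the Jones–Wenzl projectors recursively, proves their annihilation properties and computes their traces. One then identifies a smallest null vector with a projector (compare [GW]), or builds an orthogonal basis from the projectors [C].
2. **Path models.** Banica and Curran [BC] give a short proof of the determinant formula. They represent matchings by weighted paths on a graph and obtain a triangular factorization of $G_n$. This requires the path representation and its compatibility with the form. The exceptional values of $d$ are then read from the determinant.
3. **Elimination.** Ko and Smolinsky [KS] reduce $G_n$ by row and column operations. Genauer and Stoltzfus [GS] construct an orthogonal basis recursively, and prove orthogonality by a double induction with four cases.

### What is new

The contribution is the proof in Section 2. We apply one linear combination of caps to an arbitrary vector, and discard every matching that has a short arc too far to the left. What remains is the Chebyshev recurrence. The resulting congruence needs no induction and no division, so it also holds at the exceptional values of $d$. Each direction of the theorem then follows in a few lines.

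Cups, caps and the use of the first short arc come from [KS]. The coefficients of our operator are also familiar: up to normalization, they occur when the recursion of [GS] is unrolled, and in the projector expansion of [FK]. The simplification is that the congruence alone suffices, so neither the orthogonal basis nor the projectors need be constructed.

Sections 4 and 5 are not needed for Theorem 1. Section 4 recovers the full determinant formula from the same congruence. Section 5 treats labelled regions. It contains [KL, Proposition 22] and the degeneracy criterion conjectured in [KL] and proved by Howat, Laugwitz and Ray [HLR]. It also covers non-semisimple labels, a case raised in [KL, §5.3], where I know of no earlier criterion.

## 2. Proof of Theorem 1

A *short arc at $k$* is an arc joining $k$ and $k+1$. Let $\cup_k:V_{n-1}\to V_n$ insert a short arc at $k$. Let $\cap_k:V_n\to V_{n-1}$ join the points $k$ and $k+1$ above the line, replacing a closed loop by the factor $d$. Then
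$$\langle \cap_kx,\,y\rangle=\langle x,\,\cup_ky\rangle,$$
because both sides evaluate the same picture. Hence cups and caps send radicals into radicals.

Let $W_n^p\subseteq V_n$ be spanned by the matchings that have a short arc at some position $\le p$. Thus $W_n^p=0$ for $p\le0$. Also $W_n^n=V_n$ for $n\ge1$, because the first right endpoint of a matching is at most $n+1$ and closes a short arc.

Put $u_0=0$ and $u_{j+1}=(-1)^jU_j$, so that
$$u_{j-1}+d\,u_j+u_{j+1}=0\qquad(j\ge1).$$
Define
$$T_p=u_1\cap_1+\dots+u_p\cap_p .$$

**The congruence.** *For $1\le k\le p\le n$ and $y\in V_{n-1}$,*
$$
T_p\cup_k y\;\equiv\;
\begin{cases}0,&k<p,\\ -u_{p+1}\,y,&k=p,\end{cases}
\qquad\pmod{W_{n-1}^{p-2}}. \tag{$*$}
$$

Indeed, consider $\cap_j\cup_ky$ with $j\le p$. It equals $dy$ if $j=k$, and $y$ if $j=k\pm1$. Otherwise the inserted arc survives. It lies at $k$ if $k\le j-2$, and at $k-2$ if $j\le k-2$. Both positions are at most $p-2$, so these terms are congruent to zero. For $k<p$ we are left with $(u_{k-1}+du_k+u_{k+1})y=0$. For $k=p$ the summand $u_{p+1}y$ is missing. This proves $(*)$.

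**If $u_2\cdots u_{n+1}\ne0$, then $R_n=0$.** We have $R_0=0$, so by induction assume $R_{n-1}=0$. Suppose $0\ne x\in R_n$. Take the least $p$ with $x\in W_n^p$, and write $x=\sum_{k\le p}\cup_ky_k$. Since $T_px\in R_{n-1}=0$ and $u_{p+1}\neq0$, the congruence gives $y_p\in W_{n-1}^{p-2}$. Inserting an arc at $p$ does not disturb a short arc at a position $\le p-2$. Hence $x\in W_n^{p-1}$, a contradiction.

**If $u_2\cdots u_{n+1}=0$, then $R_n\ne0$.** Since $\cup_1$ embeds $R_m$ in $R_{m+1}$, we may assume that $u_{n+1}=0$ and $u_1\cdots u_n\ne0$. By $(*)$ we then have maps
$$
V_n=W_n^n\xrightarrow{\,T_n\,}W_{n-1}^{n-2}\xrightarrow{\,T_{n-1}\,}W_{n-2}^{n-3}\longrightarrow\cdots\xrightarrow{\,T_1\,}W_0^{-1}=0 .
$$
By adjointness, their composite is $\langle\,\cdot\,,z\rangle$, where
$$
z=\sum_{j_1\le1,\ \dots,\ j_n\le n}u_{j_1}\cdots u_{j_n}\;\cup_{j_n}\cdots\cup_{j_1}\varnothing
$$
and all indices are positive. So $z\in R_n$. The fully nested matching has only one short arc, at $n$, and deleting that arc leaves a fully nested matching. It therefore arises only from $(j_1,\dots,j_n)=(1,\dots,n)$, and its coefficient in $z$ is $u_1\cdots u_n\ne0$. ∎

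## 3. The statement of Khovanov and Laugwitz

In [KL], $\mathbb{SU}_d$ is the Temperley–Lieb category. The category $\mathbb U_d$ is its quotient by the negligible morphisms, meaning those whose closures by annular diagrams all vanish. The state space $\mathbb U_d^{2n}$ is the span of matchings with additional floating circles, modulo the radical of the loop pairing.

**Corollary 2** ([KL, Theorem 21]). *Let $K$ be algebraically closed of characteristic zero, and write $d=q+q^{-1}$. The following are equivalent.*

1. *The crossingless matchings form a basis of $\mathbb U_d^{2n}$.*
2. *$q^2$ is not a root of unity whose order lies in $\{2,\dots,n+1\}$.*
3. *The functor $\mathbb{SU}_d\to\mathbb U_d$ is bijective on $\operatorname{Hom}(r,s)$ whenever $r+s\le 2n$.*

*In particular, $\mathbb U_d=\mathbb{SU}_d$ exactly when (2) holds for every $n$.*

*Proof.* A diagram with $k$ floating circles pairs like $d^k$ times its underlying matching. So $\mathbb U_d^{2n}=V_n/R_n$. The Chebyshev recurrence gives
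$$U_m=q^{-m}(1+q^2+\dots+q^{2m}),$$
which vanishes exactly when $q^2\ne1$ and $q^{2(m+1)}=1$. Theorem 1 now shows that (1) and (2) are equivalent.

Hom spaces with $r+s$ odd are zero. If $r+s=2m$, bending strands identifies $\operatorname{Hom}_{\mathbb{SU}_d}(r,s)$ with $V_m$. Adding the point at infinity turns an annular closure into a closure by a matching, with the same number of loops, and every matching arises in this way. So the negligible morphisms correspond to $R_m$. By Theorem 1, (2) and (3) are equivalent. ∎

This wording corrects two slips in the printed statement. First, [KL] refers to the order of $q$. That cannot be meant literally, since $G_1=(d)$ is singular when $q$ has order $4$ and invertible at $q=\pm1$. Condition (2) excludes exactly the values $2\cos\frac{k\pi}{m+1}$, $1\le k\le m\le n$, listed in the proof in [KL]. Second, equality of the whole categories requires the condition for all $n$.

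## 4. The determinant

**Proposition 3** ([DGG]). *For an indeterminate $d$,*
$$\det G_n=\prod_{h=1}^n\Bigl(\frac{U_h}{U_{h-1}}\Bigr)^{\binom{2n}{n-h}-\binom{2n}{n-h-1}}.$$

*Proof.* This is the elimination of [KS, GS], with $(*)$ in place of the case analysis. For a nonempty matching $a$, let $p(a)$ be the position of its first short arc, and let $a'$ be the result of deleting that arc. Order the matchings of each size by $p(a)$, breaking ties by the order of $a'$. Define linear functionals by
$$\phi_\varnothing=\mathrm{id}_K,\qquad \phi_a=u_p^{-1}\,\phi_{a'}\circ T_p\quad\text{where } p=p(a).$$
Say that an arc has *depth* $h$ if exactly $h-1$ arcs enclose it. We show by induction on $n$ that

* (i) $\phi_a=\langle\,\cdot\,,\ a+\text{a combination of smaller matchings}\,\rangle$;
* (ii) $\phi_a(b)=0$ for $b<a$, and $\phi_a(a)$ is the product of $U_h/U_{h-1}$ over the depths $h$ of the arcs of $a$.

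If $j\le p$ and $b\le a'$, then $\cup_jb\le a$, with equality only for $(j,b)=(p,a')$. Together with adjointness, this gives (i).

The matching $a'$ has no short arc at a position $\le p-2$. So $\phi_{a'}$ vanishes on $W_{n-1}^{p-2}$, by (ii) for $a'$. The congruence now gives $\phi_a(b)=0$ if $p(b)<p$, and
$$\phi_a(b)=\frac{U_p}{U_{p-1}}\,\phi_{a'}(b')\qquad\text{if }p(b)=p.$$
The first short arc of $a$ has depth $p$, and deleting it changes no other depth. This gives (ii).

By (i), $\det G_n=\det(\phi_a(b))$. By (ii), this equals $\prod_a\phi_a(a)$. It remains to count matchings with a marked arc of depth $h$. As bracket words, these have the unique form
$$B_0\,(\,B_1\,(\cdots(\,B_h\,)\cdots)\,B_{2h}$$
with each $B_i$ balanced. Replace the $h$ displayed closing brackets by opening brackets. This is a bijection onto the nonnegative paths with $2n$ steps $\pm1$ from height $0$ to height $2h$, since the displayed brackets become precisely the unmatched ones. By the reflection principle, there are $\binom{2n}{n-h}-\binom{2n}{n-h-1}$ such paths. ∎

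## 5. Labelled regions

Let $K$ be algebraically closed. Let $Z\neq0$ be a finite-dimensional commutative $K$-algebra with a nondegenerate trace $\varepsilon:Z\to K$. Let $\omega:Z\to Z$ be linear and *spherical*, meaning that $\varepsilon(x\,\omega(y))=\varepsilon(\omega(x)\,y)$. Following [KL], put
$$V_n^Z=\bigoplus_a Z^{\otimes\{\text{regions of }a\}},$$
the span of matchings with a label from $Z$ in each region. To pair two labelled matchings, glue them and multiply the labels within each region. Then repeatedly replace an innermost circle containing $z$ by the label $\omega(z)$, and finally apply $\varepsilon$.

For each algebra homomorphism $\alpha:Z\to K$, define $s_\alpha\in Z$ by $\varepsilon(s_\alpha z)=\alpha(z)$ for all $z$. Nondegeneracy of $\varepsilon$ gives $zs_\alpha=\alpha(z)s_\alpha$. It also shows that any $s$ with $zs=\alpha(z)s$ for all $z$ equals $\varepsilon(s)s_\alpha$. Put
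$$\theta_\alpha=\alpha(s_\alpha),\qquad w_{\alpha\beta}=\varepsilon(s_\alpha\,\omega(s_\beta))=w_{\beta\alpha},$$
so that
$$s_\alpha^2=\theta_\alpha s_\alpha,\qquad s_\alpha\,\omega(s_\beta)=w_{\alpha\beta}s_\alpha. \tag{1}$$
Define $D_m=D_m^{\alpha\beta}$ by
$$D_0=1,\qquad D_1=w_{\alpha\beta},\qquad D_{m+1}=w_{\alpha\beta}D_m-\theta_\alpha\theta_\beta D_{m-1}.$$

**Theorem 4.** *The pairing on $V_n^Z$ is nondegenerate if and only if $D_m^{\alpha\beta}\ne0$ for all $\alpha,\beta$ (possibly equal) and all $1\le m\le n$.*

*Proof.* Cups, with the new region labelled $1$, are injective and adjoint to caps as before. Define the spaces $W^p$ by the positions of short arcs, ignoring labels.

The $2n$ points cut the line into intervals numbered $0,\dots,2n$. The algebra $Z$ acts at each interval by multiplying the label of the adjacent region. These actions commute. They are self-adjoint, so they preserve the radical.

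For a word $c=(c_0,\dots,c_{2n})$ of homomorphisms $Z\to K$, let $V(c)$ be the corresponding joint eigenspace. The actions preserve each summand of $V_n^Z$, and every region meets the line. So $V(c)$ has as a basis those matchings for which $c$ is constant along each region, a region with value $\alpha$ being labelled $s_\alpha$.

If $c_{j-1}=c_{j+1}$, then $\cap_j$ maps $V(c)$ to $V(c^j)$, where $c^j$ omits $c_j$ and $c_{j+1}$. It acts on the underlying matchings as before. By (1), its scalar factor is $w_{c_{j-1}c_j}$ if it closes a loop. Otherwise it merges two distinct regions labelled $s_{c_{j-1}}$, and the factor is $\theta_{c_{j-1}}$.

*Sufficiency.* The case $n=0$ is the nondegeneracy of $\varepsilon$. Suppose the radical of $V_{n-1}^Z$ is zero and that of $V_n^Z$ is not. Commuting operators have a joint eigenvector, so the latter radical contains some $0\ne x\in V(c)$.

Take the least $p$ with $x\in W_n^p$. Then $c_{p-1}=c_{p+1}$. Take the least $r\ge1$ such that $c_{j-1}=c_{j+1}$ for all $r\le j\le p$. The letters $c_{r-1},\dots,c_{p+1}$ alternate between some $\alpha$ and $\beta$, and $c^r=\dots=c^p$. No matching in $V(c)$ has a short arc at $r-1$. We can therefore write
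$$x=x_0+\sum_{k=r}^p\widetilde\cup_k\,y_k,\qquad x_0\in W_n^{r-2},\quad y_k\in V(c^p),$$
where $\widetilde\cup_k$ inserts a short arc enclosing $s_{c_k}$. Put $y_{r-1}=y_{p+1}=0$. Discarding the surviving short arcs, exactly as in $(*)$, gives
$$0=\cap_jx\equiv w_{\alpha\beta}\,y_j+\theta_{c_{j-1}}(y_{j-1}+y_{j+1})\pmod{W_{n-1}^{p-2}}\qquad(r\le j\le p).$$
This tridiagonal system has determinant $D_{p-r+1}^{\alpha\beta}\ne0$. Hence $y_p\in W_{n-1}^{p-2}$ and $x\in W_n^{p-1}$, a contradiction.

*Necessity.* Suppose $D_m^{\alpha\beta}=0$ with $m\le n$. If $\theta_\alpha\theta_\beta=0$, then $w_{\alpha\beta}=0$. The single arc labelled $s_\alpha$ outside and $s_\beta$ inside is then a null vector, and cups carry it to a nonzero null vector in $V_n^Z$.

Otherwise choose square roots $\sigma_\alpha,\sigma_\beta$ of $\theta_\alpha,\theta_\beta$, and put $d=w_{\alpha\beta}/(\sigma_\alpha\sigma_\beta)$. Then $D_m=(\sigma_\alpha\sigma_\beta)^mU_m(d)$, so Theorem 1 provides $0\ne x\in R_n$. Embed each $V_k$ in $V_k^Z$ by labelling regions alternately $s_\alpha/\sigma_\alpha$ and $s_\beta/\sigma_\beta$, starting from the outside. By (1), $\cap_j$ acts on the image as the ordinary cap with parameter $d$, multiplied by $\sigma_\alpha$ for odd $j$ and by $\sigma_\beta$ for even $j$.

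The image of $x$ is therefore killed by every composite of $n$ caps, so it is orthogonal to every matching whose labels are all $1$. These matchings generate $V_n^Z$ under the self-adjoint actions of $Z$, and the image of $x$ is a joint eigenvector. Hence it lies in the radical. ∎

The setting of [KL, §5.3] is $Z=\bigoplus_iKe_i$, with $\varepsilon(e_i)=b_i$ and $\omega(e_j)=\sum_ia_{ij}e_i$. There $\theta_i=1/b_i$ and $w_{ij}=a_{ij}/b_j$, so the criterion reads
$$U_m\bigl(a_{ij}\sqrt{b_i/b_j}\,\bigr)\ne0\qquad\text{for all } i,j \text{ and } 1\le m\le n.$$
Thus the Gram determinants are generically nonzero, which is [KL, Proposition 22], and their zeros are those predicted by [KL, Conjecture 23]. If the local factor of $Z$ belonging to $\alpha$ is not a field, then $\theta_\alpha=0$, and every condition involving $\alpha$ reduces to $w_{\alpha\beta}\neq0$.

## References

[A] I. Argunov, *Special Smith forms of the meander and chromatic-join matrices*, arXiv:2611.35291.

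[BC] T. Banica and S. Curran, *Decomposition results for Gram matrix determinants*, J. Math. Phys. 51 (2010); arXiv:1009.4036.

[C] X. Cai, *A Gram determinant for Lickorish's bilinear form*, arXiv:1006.1297.

[DF] P. Di Francesco, *Meander determinants*, Comm. Math. Phys. 191 (1998), 543–583.

[DGG] P. Di Francesco, O. Golinelli and E. Guitter, *Meanders and the Temperley–Lieb algebra*, Comm. Math. Phys. 186 (1997), 1–59.

[FK] I. Frenkel and M. Khovanov, *Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$*, Duke Math. J. 87 (1997), 409–480.

[GHJ] F. Goodman, P. de la Harpe and V. Jones, *Coxeter Graphs and Towers of Algebras*, Springer, 1989.

[GS] J. Genauer and N. Stoltzfus, *Explicit diagonalization of the Markov form on the Temperley–Lieb algebra*, arXiv:math/0511003.

[GW] F. Goodman and H. Wenzl, *Ideals in the Temperley–Lieb category*, arXiv:math/0206301.

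[HLR] C. Howat, R. Laugwitz and M. Ray, *Temperley–Lieb categories with coloured regions and Jones–Wenzl projectors*, Bull. Lond. Math. Soc. 58 (2026), e70363; arXiv:2510.20613.

[J] V. Jones, *Index for subfactors*, Invent. Math. 72 (1983), 1–25.

[KL] M. Khovanov and R. Laugwitz, *Planar diagrammatics of self-adjoint functors and recognizable tree series*, arXiv:2104.01417. Numbering follows the version dated October 6, 2021.

[KS] K. H. Ko and L. Smolinsky, *A combinatorial matrix in 3-manifold theory*, Pacific J. Math. 149 (1991), 319–336.

[W] H. Wenzl, *On sequences of projections*, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5–9.
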